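\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[left=1.2in,top=1in,right=1.2in,bottom=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\renewcommand{\O}{\mathcal O}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\sI}{\mathcal I}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Fractional adjoint divisors]{Birational invariance of the cohomology of
fractional adjoint divisors in characteristic $p>0$}
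\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth variety over an algebraically closed field of any
characteristic, $M$ an $\bR$-divisor, and $\lambda\in[0,1]$. We prove that the
cohomology of a suitable rounding of $\lambda K_Y+M$ is a birational invariant,
provided the fractional parts have simple normal crossings. We deduce a family of
relative vanishing theorems interpolating between those for $\O_Y$ and $\omega_Y$,
and cases of Kodaira vanishing for exceptional divisors and for degenerations of
Fano varieties. In place of resolution of singularities and weak factorization, the
proof uses an estimate for log discrepancies along the diagonal.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\Delta)$ be a pair with $K_X+\Delta$ $\bQ$-Cartier, and let $\pi:Y\to X$ be
a log resolution. In characteristic zero the complex
\[
R\pi_*\O_Y\big(\lceil K_Y-\pi^*(K_X+\Delta)\rceil\big)
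\]
is concentrated in degree zero, where it is the multiplier ideal, and
Kawamata--Viehweg vanishing on $Y$ turns it into a tool for producing sections. In
characteristic $p>0$ both global and relative vanishing fail \cite{Ray,HK}. Schwede
\cite{Sch} showed that test ideals and Frobenius-stable sections nevertheless
recover the resulting global generation theorem. That method has limits, since
Fujita's conjecture is false in characteristic $p$ \cite{GZZ}. It also gives no
control of the higher cohomology of a fixed sheaf on $Y$.

Two smooth models are not known to be dominated by a third, let alone connected by
smooth blow-ups. So it is not clear that this cohomology is even independent of $Y$.
Bernasconi and Koll\'ar conjecture invariance of this kind in
\cite[Section 2.3, Conjecture 13]{BK}. We prove it for varieties, as one end of a
one-parameter family of statements.

For an $\bR$-divisor $N=\sum n_iP_i$, set
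\[
[N]_\lambda=\sum\lfloor n_i+\lambda\rfloor P_i\quad(0\le\lambda<1),
\qquad [N]_1=\lceil N\rceil .
\]
Thus $[N]_0$ rounds down, $[N]_1$ rounds up, and $[N]_{1/2}$ rounds to the nearest
integer.

\begin{theorem*}[Corollary \ref{cor.Main}]
Let $f:Y\to S$ and $f':Y'\to S$ be proper morphisms, where $Y$ and $Y'$ are smooth
varieties birational over $S$. Let $M$ and $M'$ be $\bR$-divisors on $Y$ and $Y'$
with the same pullback to the normalized graph. Let $\lambda\in[0,1]$, and suppose
that the fractional parts of $\lambda K_Y+M$ and $\lambda K_{Y'}+M'$ have simple
normal crossing support. Then
\[
Rf_*\O_Y\big([\lambda K_Y+M]_\lambda\big)\cong
Rf'_*\O_{Y'}\big([\lambda K_{Y'}+M']_\lambda\big).
\]
\end{theorem*}

The closest earlier result is the theorem of Chatzistamatiou and R\"ulling
\cite{CR11}, see also \cite{CR15}, that $R^if_*\O_Y$ and $R^if_*\omega_Y$ are
birational invariants. This is the case $M=0$, $\lambda\in\{0,1\}$. The endpoint
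cases with $M\ne0$ are closely related to blow-up invariance for cohomology with
modulus \cite{KeMi,Koi}. The main new content of the theorem is the range
$0<\lambda<1$. In characteristic zero one would approach it by weak factorization
\cite{AKMW}, as Borisov and Libgober do for the elliptic genus \cite{BL}. Their
invariant suggested to us the use of fractional multiples of log discrepancies.

For $0<\lambda<1$ the proof gives more, because a tie in the rounding may be broken
in either direction on each exceptional divisor.

\begin{theorem*}[Theorem \ref{thm.Vanishing}]
Let $\pi:Y\to X$ be a proper birational morphism of smooth varieties whose
exceptional divisor $\sum E_i$ has simple normal crossings. Write
$K_{Y/X}=\sum(a_i-1)E_i$ and let $0<\lambda<1$.
\begin{itemize}
\item[(i)] If $d_i$ are integers with $\lambda a_i-1\le d_i\le\lambda a_i$, then
$R\pi_*\O_Y(\sum d_iE_i)=\O_X$.
\item[(ii)] If $I\neq\emptyset$ and $\lambda a_i\in\bZ$ for all $i\in I$, then the
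restriction of $\O_Y(\sum\lfloor\lambda a_j\rfloor E_j)$ to $\bigcap_{i\in I}E_i$
has zero derived direct image on $X$.
\end{itemize}
\end{theorem*}

No positivity or liftability is assumed here. As applications we obtain Kodaira
vanishing, in the range between the canonical and the trivial bundle, for certain
log Fano exceptional divisors (Corollary \ref{cor.Extraction}) and for certain
degenerations of Fano varieties (Corollary \ref{cor.Degeneration}). The proof of
the first theorem also shows that the cohomology of roots of the canonical bundle is
a birational invariant (Corollary \ref{cor.Roots}).

Let us indicate the method. As in \cite{CR11}, the isomorphism is pullback to the
graph followed by a trace, and the difficulty is to compute its composite with the
map in the other direction. In \cite{CR11} this is done with cycle classes in Hodge
cohomology, which are not available for our sheaves. We show instead that traces
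commute with cup products. A cup product is the restriction of an exterior product to
the diagonal, a device familiar from the proof of subadditivity in \cite{DEL}. The
trace commutes with this restriction when a certain inequality of log discrepancies
holds. We obtain that inequality by averaging, with weights $\lambda$ and
$1-\lambda$, two estimates coming from the two projections.

These results fall short of the question that motivated them, which we do not answer.

\begin{question}\label{q.FRegular}
If $X$ is strongly $F$-regular and $\pi:Y\to X$ is a resolution, is
$R^i\pi_*\O_Y=0$ for all $i>0$?
\end{question}

\noindent
See \cite{BKR,Kaw} for results in dimension three and \cite{Bau} for a Witt vector
form of Grauert--Riemenschneider vanishing. In Section \ref{sec.Comments} we explain
where our argument stops.

\section{Preliminaries}

We work over an algebraically closed field $k$ of arbitrary characteristic. Schemes
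are separated and of finite type over $k$, and a \emph{variety} is an integral scheme
of positive dimension. Canonical divisors on birational normal varieties are always
defined by the same rational top form. We regard $\O_X(D)$ as a subsheaf of the
function field, and abbreviate simple normal crossing to \emph{snc}.

A \emph{divisorial valuation} centered on a smooth variety $X$ is a valuation
$v=c\cdot\ord_P$, where $c>0$ and $P$ is a prime divisor on a normal variety $Z$
with a birational morphism to $X$. Its \emph{log discrepancy} is
$A_X(v)=c(1+\ord_PK_{Z/X})>0$. We set $A_X(v)=0$ for the trivial valuation. The
restriction of a divisorial valuation to a subfield containing $k$ is divisorial or
trivial. This follows from Abhyankar's inequality and Zariski's characterization of
divisorial valuations \cite[Lemma 2.45]{KM}.

The next lemma is standard. We include a proof that works in every characteristic.

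\begin{lemma}\label{lem.Monomial}
Let $w$ be a divisorial valuation with center $\zeta$ on a smooth variety $V$.
Suppose $x_1,\dots,x_m\in\O_{V,\zeta}$ have linearly independent differentials at
$\zeta$. Then $A_V(w)\ge\sum w(x_i)$.

If all $w(x_i)>0$ and equality holds, then $w$ is monomial in the $x_i$. That is,
the $x_i$ generate the maximal ideal, and each ideal
$\{h\in\O_{V,\zeta}:w(h)\ge e\}$ is generated by the monomials in the $x_i$ of value
at least $e$.
\end{lemma}

\begin{proof}
We may assume $w=\ord_P$. Extend the given differentials to a basis
$dx_1,\dots,dx_d$ of $\Omega_{V,\zeta}$. The form $\bigwedge_i dx_i/x_i$ has at most
a simple pole along $P$, which gives the inequality.

Suppose equality holds. After shrinking $V$, the map $(x_1,\dots,x_m):V\to\bA^m$ is
smooth. Let $V'$ be its base change along the toric chart
$\bA^1\times\mathbb G_m^{m-1}\to\bA^m$ given by the ray through
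$(w(x_1),\dots,w(x_m))$. Let $Q\subset V'$ be the smooth divisor over $0\in\bA^1$.
Then $w$ has center on $Q$, and
\[
A_{V'}(w)-w(Q)=A_V(w)-\sum w(x_i)=0 .
\]
Apply the inequality to a regular system of parameters at this center that includes
an equation of $Q$. It shows that the center has codimension one. So $w$ is the order
along a component of $Q$, which is the stated monomial valuation.
\end{proof}

In particular, $A_X(v)\ge v(E)$ for every reduced snc divisor $E$ on $X$.

Our reference for duality is \cite{Har}. For a variety $V$ of dimension $d$, the
lowest cohomology sheaf of the dualizing complex is
$\omega_V=\mathcal H^{-d}(\omega_V^\bullet)$. If $V$ is normal, it equals
$\O_V(K_V)$.

\begin{lemma}\label{lem.Trace}
Let $g:V\to X$ be a proper birational morphism with $V$ normal and $X$ smooth. Let
$G$ and $D$ be integral divisors on $V$ and $X$. There is at most one morphism
\[
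t:Rg_*\O_V(G)\to\O_X(D)
\]
in the derived category that is the identity on the function field. It exists if and
only if $\ord_P(G-g^*D)<A_X(\ord_P)$ for every prime divisor $P\subset V$.
\end{lemma}

\begin{proof}
The complex $g^!\O_X(D)$ lies in degrees $\ge0$, and its zeroth cohomology sheaf is
$\O_V(K_{V/X}+g^*D)$. Hence
\[
\Hom\big(Rg_*\O_V(G),\O_X(D)\big)=\Hom\big(\O_V(G),\O_V(K_{V/X}+g^*D)\big),
\]
compatibly with restriction to open subsets of $X$. An element of the right side is
multiplication by a rational function. The function $1$ occurs exactly when
$G\le K_{V/X}+g^*D$.
\end{proof}

We call $t$ the \emph{trace}. By uniqueness, traces are compatible with twisting by
line bundles from $X$. Thus they satisfy the projection formula
$t(\gamma\cup g^*\beta)=t(\gamma)\cup\beta$, and $t(g^*\beta)=\beta$.

Finally we recall the form of duality that we use. Let $S$ be affine, let $s\in S$
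be a closed point, and let $I_s=H^0_s(S,\omega_S^\bullet)$, an injective hull of
$k(s)$. For a scheme $V$ over $S$, write $H^j_s(V,-)$ for cohomology with supports
in the fiber over $s$. If $V$ is a normal variety of dimension $n$ that is proper
over $S$, the Grothendieck trace gives a map
\[
\textstyle\int_V:H^n_s(V,\omega_V)\to I_s .
\]
For $G\le K_V$ we also apply $\int_V$ to classes in $H^n_s(V,\O_V(G))$. By
transitivity of the Grothendieck trace, $\int_Xt(\gamma)=\int_V\gamma$ when
$g:V\to X$ is as in Lemma \ref{lem.Trace}, $X$ is proper over $S$, and $D=K_X$.
Grothendieck duality and local duality say that for such $X$, and any divisor $D$,
the pairing $\int_X\alpha\cup\beta$ identifies
\[
H^{n-i}_s\big(X,\O_X(K_X-D)\big)\cong\Hom_{\O(S)}\big(H^i(X,\O_X(D)),I_s\big).
\]
In particular, a class $\alpha\in H^i(X,\O_X(D))$ is zero if it pairs to zero with
every $\beta$, for every $s$.

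\section{First computations and easy cases}

The rounding is explained by a single blow-up.

\begin{example}
Let $0\le\lambda<1$. Let $X$ be smooth and write
\[
D=[\lambda K_X+M]_\lambda=\lambda K_X+M+\sum b_iE_i,
\qquad \lambda-1<b_i\le\lambda,
\]
with $\sum E_i$ snc. Let $\pi:Y\to X$ be the blow-up of a smooth center of
codimension $c$ having normal crossings with $\sum E_i$. Say the center lies on
exactly $E_1,\dots,E_m$, so $m\le c$, and let $F$ be the exceptional divisor. Then
$[\lambda K_Y+\pi^*M]_\lambda=\pi^*D+jF$, where
\[
j=\Big\lfloor(c-m)\lambda+\sum_{i=1}^m(\lambda-b_i)\Big\rfloor .
\]
Inside the brackets is a sum of $c$ numbers in $[0,1)$, so $0\le j\le c-1$. This is
the range in which $R\pi_*\O_Y(jF)=\O_X$.
\end{example}

One cannot simply replace these roundings by arbitrary divisors between $0$ and
$K_{Y/X}$.

\begin{example}
Blow up a point of a smooth surface, and then a point of the exceptional curve. Then
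$K_{Y/X}=E_1+2E_2$ with $E_1^2=-2$, and
\[
R^1\pi_*\O_Y(E_1)\cong H^1(\bP^1,\O(-2))\ne0 .
\]
In the notation of Theorem \ref{thm.Vanishing}, the choice $(d_1,d_2)=(1,0)$ would
require both $\lambda\ge1/2$ and $\lambda\le1/3$.
\end{example}

\section{Traces and the diagonal}

In this section $X$ is a smooth variety of dimension $n$, and $\sI$ is the ideal of
the diagonal $\Delta_X\subset X\times X$. For a divisorial valuation $w$ centered on
$X\times X$, let $v_1$ and $v_2$ be its restrictions to $k(X)$ along the two
projections, and set
\[
\kappa(w)=A_{X\times X}(w)-n\,w(\sI).
\]
We call $w$ \emph{diagonal} if it is a multiple of the order of vanishing along
$\Delta_X$. For a real number $\delta$, write $\delta^\pm=\max(\pm\delta,0)$.

\begin{lemma}\label{lem.Diagonal}
Let $\sum E_i$ be an snc divisor on $X$, and put $\delta_i=v_1(E_i)-v_2(E_i)$.
\begin{itemize}
\item[(i)] We have
\[
\kappa(w)\ge A_X(v_2)+\sum\delta_i^+
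\qquad\text{and}\qquad
\kappa(w)\ge A_X(v_1)+\sum\delta_i^- .
\]
\item[(ii)] If $\kappa(w)=A_X(v_1)=A_X(v_2)$, then $v_1=v_2$. If moreover these
valuations are trivial, then $w$ is diagonal.
\end{itemize}
\end{lemma}

\begin{proof}
If $v_2$ is nontrivial, choose a birational morphism $U\to X$, not necessarily
proper, such that $U$ is smooth and $v_2$ is a multiple of the order along a smooth
prime divisor $P=\{y=0\}$. If $v_2$ is trivial, take $U=X$ and omit $y$ in what
follows. Then $w$ has a center on $X\times U$, and
\begin{equation}\label{eq.Relative}
A_{X\times X}(w)-A_X(v_2)=A_{X\times U}(w)-w(y).
\end{equation}
Put $r=w(\sI)$.

(i) By symmetry it suffices to prove the first inequality. If $r=0$, apply Lemma
\ref{lem.Monomial} on $X\times U$ to $y$ and to equations of the divisors
$E_i\times U$ through the center. By \eqref{eq.Relative} this gives
$\kappa(w)-A_X(v_2)\ge\sum v_1(E_i)\ge\sum\delta_i^+$.

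If $r>0$, then $v_1$ and $v_2$ have the same center $\xi\in X$. Choose \'etale
coordinates $x_1,\dots,x_n$ near $\xi$ such that each $E_i$ through $\xi$ is
$\{x_i=0\}$. The functions $u_j=x_j\otimes1-1\otimes x_j$ generate $\sI$ near the
center of $w$, so $w(u_j)\ge r$. Let $J=\{i:\delta_i>0\}$. For $i\in J$ we have
$w(u_i)=v_2(x_i)$, and therefore
\[
w(x_i\otimes1)=w(u_i)+\delta_i\ge r+\delta_i .
\]
The functions $x_i\otimes1$ for $i\in J$, $u_j$ for $j\notin J$, and $y$ have
independent differentials on $X\times U$. Lemma \ref{lem.Monomial} gives
$A_{X\times U}(w)-w(y)\ge nr+\sum\delta_i^+$, as required.

(ii) Suppose first that $r=0$. Then $\kappa(w)=A_{X\times X}(w)>0$, so $v_1$ and
$v_2$ are nontrivial. By \eqref{eq.Relative}, $A_{X\times U}(w)=w(y)$. By Lemma
\ref{lem.Monomial}, $w$ is then a multiple of $\ord_{X\times P}$. This makes $v_1$
trivial, a contradiction.

So $r>0$, and \eqref{eq.Relative} reads $A_{X\times U}(w)=nr+w(y)$. By Lemma
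\ref{lem.Monomial}, every $w(u_j)$ equals $r$ and $w$ is monomial in
$u_1,\dots,u_n,y$. If $v_2$ is trivial, this says that $w$ is diagonal.

Otherwise let $0\ne h\in\O_{X,\xi}$. Then $h\otimes1$ lies in the ideal generated by
the monomials in $u_1,\dots,u_n,y$ of value at least $v_1(h)$. Restrict to the graph
$\{u_1=\dots=u_n=0\}$ of $U\to X$. We find that $h$ is divisible in $\O_{U,P}$ by a
power of $y$ of value at least $v_1(h)$. Thus $v_2(h)\ge v_1(h)$. By symmetry
$v_1=v_2$.
\end{proof}

The next statement is the heart of the paper.

\begin{proposition}\label{prop.Multiplicative}
Let $q:Z\to X$ be a proper birational morphism with $Z$ normal. For $j=1,2$, let
$G_j$ be a Cartier divisor on $Z$, let $D_j$ be a divisor on $X$, and put
$H_j=G_j-q^*D_j$. Suppose that
\begin{equation}\label{eq.Key}
v_1(H_1)+v_2(H_2)<\kappa(w)
\end{equation}
for every non-diagonal divisorial valuation $w$ centered on $X\times X$. Then the
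traces
\[
t_j:Rq_*\O_Z(G_j)\to\O_X(D_j),\qquad
t_{12}:Rq_*\O_Z(G_1+G_2)\to\O_X(D_1+D_2)
\]
exist, and
\[
t_1(\alpha)\cup t_2(\beta)=t_{12}(\alpha\cup\beta)
\]
for every closed subset $T\subseteq X$ and all $\alpha\in H^i(Z,\O_Z(G_1))$ and
$\beta\in H^m_{q^{-1}T}(Z,\O_Z(G_2))$.
\end{proposition}

\begin{proof}
Taking $w=\ord_{P\times Z}$ and $w=\ord_{Z\times P}$ in \eqref{eq.Key} shows that
$t_1$ and $t_2$ exist.

Let $b:W\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $F$.
Then $W$ is smooth and $\kappa(w)=A_W(w)-w(F)$. Let $V$ be the normalized blow-up of
$\sI\cdot\O_{Z\times Z}$, with its maps $g:V\to W$ and $h:V\to Z\times Z$. Let
$X^\circ\subseteq X$ be a dense open set over which $q$ is an isomorphism and
$H_1=H_2=0$. Then $g$ is an isomorphism over $X^\circ\times X^\circ$. The strict
transform $F'\subset V$ of $F$ is a prime divisor, and $h$ maps it onto the diagonal
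$\Delta_Z$. Writing $\boxplus$ for the sum of the pullbacks from the two factors, set
\[
G=h^*(G_1\boxplus G_2),\qquad D=b^*(D_1\boxplus D_2).
\]

For a prime divisor $P\ne F'$ on $V$, the inequality \eqref{eq.Key} says that
\[
\ord_P\big(G-g^*(D-F)\big)<A_W(\ord_P).
\]
Along $F'$, both $G-g^*D$ and $G-F'-g^*(D-F)$ have order zero. By Lemma
\ref{lem.Trace} we obtain the first two vertical maps in the following diagram, and
the square they form commutes by uniqueness:
\[
\xymatrix{
Rg_*\O_V(G-F')\ar[r]\ar[d]&Rg_*\O_V(G)\ar[r]\ar[d]&
Rg_*\O_{F'}(G)\ar[r]^-{+1}\ar@{-->}[d]&\\
\O_W(D-F)\ar[r]&\O_W(D)\ar[r]&\O_F(D)\ar[r]^-{+1}&
}
\]
Choose a dashed arrow completing it to a morphism of triangles.

Now apply $Rb_*$. Since $Rb_*\O_W=\O_{X\times X}$ and $Rb_*\O_F=\O_{\Delta_X}$, we
obtain a commutative diagram
\[
\xymatrix@C=16pt{
R(q\times q)_*\O_{Z\times Z}(G_1\boxplus G_2)\ar[r]^-{h^*}\ar[d]&
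R(bg)_*\O_V(G)\ar[r]\ar[d]&\O_{X\times X}(D_1\boxplus D_2)\ar[d]\\
R(q\times q)_*\O_{\Delta_Z}(G_1+G_2)\ar[r]^-{h^*}&
R(bg)_*\O_{F'}(G)\ar[r]&\O_{\Delta_X}(D_1+D_2)
}
\]
whose vertical maps are restrictions.

The composite of the top row is the identity over $X^\circ\times X^\circ$. By Lemma
\ref{lem.Trace}, applied to $q\times q$, it equals $t_1\boxtimes t_2$ under the
K\"unneth isomorphism. Over $X^\circ\times X^\circ$ the vertical maps are
surjections of sheaves, so the composite of the bottom row is also the identity
there. Pushing it forward along a projection gives a map
$Rq_*\O_Z(G_1+G_2)\to\O_X(D_1+D_2)$ that is the identity on the function field. This
is the trace $t_{12}$.

Finally, take cohomology with supports in $X\times T$ and follow the class
$\alpha\boxtimes\beta$ around the diagram. One path gives
$t_1(\alpha)\cup t_2(\beta)$ and the other gives $t_{12}(\alpha\cup\beta)$.
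\end{proof}

\section{$\bR$-divisors and birational invariance}

Let $f:Y\to S$ and $f':Y'\to S$ be proper morphisms from smooth $n$-dimensional
varieties that are birational over $S$. Let $Z$ be the normalization of the graph in
$Y\times_SY'$, with projections $p:Z\to Y$ and $q:Z\to Y'$. Let $M$ and $M'$ be
$\bR$-divisors on $Y$ and $Y'$ with $p^*M=q^*M'$.

\begin{theorem}\label{thm.Main}
Let $0\le\lambda<1$. Suppose that
\[
D=\lambda K_Y+M+\sum b_iE_i\qquad\text{and}\qquad
D'=\lambda K_{Y'}+M'+\sum b'_iE'_i
\]
are integral divisors, where $\sum E_i$ and $\sum E'_i$ are snc and all $b_i,b'_i$
lie in $[\lambda-1,\lambda]$. Suppose further that one of the following holds:
\begin{itemize}
\item[(a)] all $b_i$ and all $b'_i$ are greater than $\lambda-1$;
\item[(b)] $\lambda>0$, and either all $b_i$ or all $b'_i$ lie in the open interval
$(\lambda-1,\lambda)$.
\end{itemize}
Then pullback to $Z$ followed by the trace defines isomorphisms
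\[
\Phi:Rf_*\O_Y(D)\to Rf'_*\O_{Y'}(D'),\qquad
\Psi:Rf'_*\O_{Y'}(D')\to Rf_*\O_Y(D),
\]
which are mutually inverse on cohomology sheaves.
\end{theorem}

\begin{proof}
We first check that Proposition \ref{prop.Multiplicative} applies to $q:Z\to Y'$
with
\[
G_1=p^*D,\qquad G_2=p^*(K_Y-D),\qquad D_1=D',\qquad D_2=K_{Y'}-D'.
\]
Put $B=\sum b_iE_i$, $B'=\sum b'_iE'_i$ and $E=\sum E_i$. Let $v$ be a divisorial or
trivial valuation centered on $Y'$. It is also centered on $Z$ and on $Y$. Define
\begin{align*}
\ell(v)&=\lambda A_Y(v)-v(B)
=\lambda\big(A_Y(v)-v(E)\big)+\sum(\lambda-b_i)\,v(E_i),\\
u(v)&=(1-\lambda)A_Y(v)+v(B)
=(1-\lambda)\big(A_Y(v)-v(E)\big)+\sum(1-\lambda+b_i)\,v(E_i).
\end{align*}
Both are nonnegative, and $\ell(v)+u(v)=A_Y(v)$. Since
$v(p^*K_Y-q^*K_{Y'})=A_{Y'}(v)-A_Y(v)$ and $p^*M=q^*M'$, we have
\[
v(H_1)=\lambda A_{Y'}(v)-v(B')-\ell(v),\qquad
v(H_2)=(1-\lambda)A_{Y'}(v)+v(B')-u(v).
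\]

Now let $w$ be a divisorial valuation centered on $Y'\times Y'$. Write
$\kappa=\kappa(w)$ and $\delta_i=v_1(E'_i)-v_2(E'_i)$. Then
\begin{equation}\label{eq.Sum}
\kappa-v_1(H_1)-v_2(H_2)=\ell(v_1)+u(v_2)+\Xi,
\end{equation}
where, by Lemma \ref{lem.Diagonal}(i),
\begin{equation}\label{eq.Xi}
\begin{split}
\Xi&:=\lambda\big(\kappa-A_{Y'}(v_1)\big)
+(1-\lambda)\big(\kappa-A_{Y'}(v_2)\big)+\sum b'_i\delta_i\\
&\ \ge\sum\Big((\lambda-b'_i)\,\delta_i^-+(1-\lambda+b'_i)\,\delta_i^+\Big)\ \ge\ 0 .
\end{split}
\end{equation}
So \eqref{eq.Sum} is nonnegative. Suppose it is zero, so that
$\ell(v_1)=u(v_2)=\Xi=0$. We claim that $v_1$ and $v_2$ are trivial and $\kappa=0$.

In case (a), $u(v_2)=0$ forces $A_Y(v_2)=0$, so $v_2$ is trivial. Hence all
$\delta_i\ge0$, and \eqref{eq.Xi} forces all $\delta_i=0$. The two remaining terms
of $\Xi$ are nonnegative and $\lambda<1$, so $\kappa=A_{Y'}(v_2)=0$. Since
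$A_{Y'}(v_1)\le\kappa$, the valuation $v_1$ is trivial too.

In case (b), suppose first that all $b_i$ lie in the open interval. Then
$\ell(v_1)=u(v_2)=0$ forces $v_1$ and $v_2$ to be trivial, and so $\kappa=\Xi=0$.
Suppose instead that all $b'_i$ lie in the open interval. Then \eqref{eq.Xi} forces
all $\delta_i=0$, and hence $\kappa=A_{Y'}(v_1)=A_{Y'}(v_2)$. By Lemma
\ref{lem.Diagonal}(ii), $v_1=v_2$. Therefore $A_Y(v_1)=\ell(v_1)+u(v_2)=0$, and the
claim follows.

By Lemma \ref{lem.Diagonal}(ii), the claim implies that $w$ is diagonal. This proves
\eqref{eq.Key}. Thus $\Phi=t_1\circ p^*$ is defined, and so is the analogous map
$\Phi^\vee=t_2\circ p^*$ for $K_Y-D$. The hypotheses are symmetric in $Y$ and $Y'$,
so $\Psi$ is defined as well.

By the same symmetry, it remains to prove that $\Psi\Phi$ is the identity on
cohomology sheaves. We may assume that $S$ is affine. Let $s\in S$ be a closed
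point, and let $\alpha\in H^i(Y,\O_Y(D))$ and
$\beta\in H^{n-i}_s(Y,\O_Y(K_Y-D))$. The existence of $t_2$ means that
$q^*D'+p^*(K_Y-D)\le K_Z$. So the following integrals are defined, and
\[
\int_Y\Psi\Phi(\alpha)\cup\beta
=\int_Zq^*\Phi(\alpha)\cup p^*\beta
=\int_{Y'}\Phi(\alpha)\cup\Phi^\vee(\beta)
=\int_Zp^*(\alpha\cup\beta)
=\int_Y\alpha\cup\beta .
\]
The third equality is Proposition \ref{prop.Multiplicative}, and the others are the
projection formula. As this holds for all $s$ and $\beta$, duality gives
$\Psi\Phi(\alpha)=\alpha$.
\end{proof}

\begin{corollary}\label{cor.Main}
Let $\lambda\in[0,1]$, and suppose that the fractional parts of $\lambda K_Y+M$ and
$\lambda K_{Y'}+M'$ have snc support. Then
\[
Rf_*\O_Y\big([\lambda K_Y+M]_\lambda\big)\cong
Rf'_*\O_{Y'}\big([\lambda K_{Y'}+M']_\lambda\big).
\]
\end{corollary}

\begin{proof}
Let $\lambda<1$. The number $\lfloor x+\lambda\rfloor-x$ lies in
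$(\lambda-1,\lambda]$ for all $x$, and it is zero for $x\in\bZ$. So Theorem
\ref{thm.Main}(a) applies. The case $\lambda=1$ is Grothendieck dual to the case
$\lambda=0$, because $\lceil K_Y+M\rceil=K_Y-\lfloor-M\rfloor$.
\end{proof}

Taking $\lambda=1$ and $S=X$ gives the invariance discussed in the introduction.

\begin{corollary}\label{cor.Multiplier}
Let $X$ be a normal variety and $\Delta$ an $\bR$-divisor with $K_X+\Delta$
$\bR$-Cartier. Up to isomorphism, the complex
$R\pi_*\O_Y(\lceil K_Y-\pi^*(K_X+\Delta)\rceil)$ is independent of the log
resolution $\pi:Y\to X$. In particular, its higher cohomology sheaves vanish over
any open set on which they vanish for one log resolution, for example over the locus
where $X$ is smooth and $\Delta$ has snc support.
\end{corollary}

Taking $S$ to be a point and $M=0$ gives the following.

\begin{corollary}\label{cor.Roots}
Let $Y$ and $Y'$ be birational smooth proper varieties. Suppose that some rational
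top form has divisor $rL$ on $Y$ and $rL'$ on $Y'$, with $L$ and $L'$ integral. Then
\[
H^i(Y,\O_Y(jL))\cong H^i(Y',\O_{Y'}(jL'))
\]
for all $i$ and all $0\le j\le r$.
\end{corollary}

\section{Vanishing theorems}

\begin{theorem}\label{thm.Vanishing}
Let $\pi:Y\to X$ be a proper birational morphism of smooth varieties whose
exceptional divisor $\sum E_i$ is snc. Write $K_{Y/X}=\sum(a_i-1)E_i$ and let
$0<\lambda<1$.
\begin{itemize}
\item[(i)] If $D=\sum d_iE_i$ is integral and $\lambda a_i-1\le d_i\le\lambda a_i$
for all $i$, then the natural map $\O_X\to R\pi_*\O_Y(D)$ is an isomorphism.
\item[(ii)] Suppose $I\ne\emptyset$ and $\lambda a_i\in\bZ$ for all $i\in I$. Put
$E_I=\bigcap_{i\in I}E_i$ and $D_\lambda=\sum\lfloor\lambda a_j\rfloor E_j$. Then
$R\pi_*\O_{E_I}(D_\lambda)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The divisor $D$ is effective because each $d_i>-1$. Apply Theorem
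\ref{thm.Main}(b) with $Y'=S=X$, $M'=-\lambda K_X$ and $D'=0$. There are no $b'_i$,
and $b_i=d_i-\lambda(a_i-1)$ lies in $[\lambda-1,\lambda]$. The natural map is
$\Psi$.

(ii) The Koszul resolution of $\O_{E_I}(D_\lambda)$ is built from the sheaves
$\O_Y(D_\lambda-\sum_{i\in J}E_i)$ for $J\subseteq I$, and the inclusions between
them. Part (i) applies to each of these sheaves. So the derived direct image is the
Koszul complex of the sequence $(1,\dots,1)$ on $\O_X$, which is exact.
\end{proof}

We give two applications to Kodaira vanishing. The first uses Corollary
\ref{cor.Main} to compare a global resolution with local ones.

\begin{corollary}\label{cor.Extraction}
Let $\mu:V\to X$ be a projective birational morphism with $X$ smooth and $V$ normal.
Suppose that its exceptional locus is a $\bQ$-Cartier prime divisor $P$, and put
$a=A_X(\ord_P)$. Suppose that $(V,P)$ has a log resolution, and that it is \'etale
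locally isomorphic to a toric variety with an invariant divisor. Then
\[
R\mu_*\O_V(jP)=\O_X\quad(0\le j<a),
\]
and consequently
\[
R\mu_*\big(\O_V(jP)/\O_V((j-1)P)\big)=0\quad(0<j<a).
\]
\end{corollary}

When $\mu(P)$ is a point, $L=-P|_P$ is ample and $(K_V+P)|_P\sim_{\bQ}-aL$. The last
assertion is then Kodaira vanishing for the first $a-1$ negative multiples of $L$.

\begin{proof}
Let $\rho:Y\to V$ be a log resolution, put $\lambda=j/a$, and set
\[
D=[\lambda K_{Y/X}]_\lambda
=\big[\lambda K_{Y/V}+\lambda(a-1)\rho^*P\big]_\lambda .
\]
Corollary \ref{cor.Main} gives $R(\mu\rho)_*\O_Y(D)=\O_X$. So it suffices to show
that $R\rho_*\O_Y(D)=\O_V(jP)$.

This assertion is \'etale local on $V$. By Theorem \ref{thm.Main}(a) it does not
depend on the log resolution. We may therefore assume that $V$ is affine toric, with
boundary $\partial V\supseteq P$, and that $\rho$ is toric. Then
$K_{Y/V}=\rho^*\partial V-\partial Y$, and so
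\[
D=\lfloor\rho^*N\rfloor,\qquad N=\lambda\big(\partial V+(a-1)P\big).
\]
Demazure vanishing for nef $\bQ$-divisors \cite[Theorem 9.3.5]{CLS}, whose proof is
combinatorial and valid over any field, gives
$R\rho_*\O_Y(\lfloor\rho^*N\rfloor)=\O_V(\lfloor N\rfloor)$. Finally,
$\lfloor N\rfloor=jP$.
\end{proof}

\begin{corollary}\label{cor.Degeneration}
Let $f:Y\to C$ and $f':Y'\to C$ be proper surjective morphisms from smooth varieties
to a smooth curve, with $f_*\O_Y=\O_C$. Let $L$ and $L'$ be divisors such that
$K_Y+rL$ and $K_{Y'}+rL'$ are linearly equivalent to pullbacks from $C$, for some
integer $r>0$. Suppose that the generic fibers of $(Y,\O_Y(L))$ and
$(Y',\O_{Y'}(L'))$ are isomorphic. If the fiber $Y_0$ over a closed point $0\in C$
is reduced and snc, then
\[
H^i\big(Y_0,\O_{Y_0}(-jL)\big)\cong H^i\big(Y'_0,\O_{Y'_0}(-jL')\big)
\]
for all $i$ and all $0\le j\le r$.
\end{corollary}

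\begin{proof}
Shrink $C$ around $0$ and replace $L$ by a linearly equivalent divisor. We may then
assume that $(Y,L)$ and $(Y',L')$ agree over $C\setminus\{0\}$, that $Y_0$ is
principal, and that $K_Y+rL$ and $K_{Y'}+rL'$ are principal. Choose the top form so
that $K_{Y'}=-rL'$. Then $K_Y+rL$ is a principal divisor supported on $Y_0$, so it
equals $mY_0$ for an integer $m$.

Put $\lambda=j/r$. Since $Y_0$ is reduced, $[\lambda K_Y]_\lambda$ differs from
$-jL$ by an integral multiple of $Y_0$. Corollary \ref{cor.Main} gives
$Rf_*\O_Y(-jL)\cong Rf'_*\O_{Y'}(-jL')$. Both maps are flat, so the result follows
by derived base change.
\end{proof}

For example, suppose $Y'$ is a family of hypersurfaces of degree $d\le N$ in $\bP^N$
with smooth total space, $L'$ is the hyperplane class, and $r=N+1-d$. Then
$\O_{Y_0}(-jL)$ has no cohomology for $0<j<r$, whether or not $Y_0$ is a
hypersurface.

\section{Further comments}\label{sec.Comments}

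Let $X$ be a normal $\bQ$-Gorenstein variety that admits a log resolution
$\pi:Y\to X$. By Corollary \ref{cor.Main}, the complexes
\[
\mathcal M_\lambda(X)=R\pi_*\O_Y\big([\lambda K_{Y/X}]_\lambda\big),
\qquad 0\le\lambda\le1,
\]
depend only on $X$. They run from $R\pi_*\O_Y$ to the complex of Corollary
\ref{cor.Multiplier} with $\Delta=0$, and they all equal $\O_X$ when $X$ is smooth.
A natural strengthening of Question \ref{q.FRegular} for such $X$ asks whether they
all equal $\O_X$ when $X$ is strongly $F$-regular.

Our argument does not prove this. It uses the smoothness of the target in two places.
Proposition \ref{prop.Multiplicative} needs the blow-up of the diagonal to be smooth
and cohomologically trivial, and Lemma \ref{lem.Diagonal} needs the diagonal to be
cut out by $n$ coordinates. We do not know how to obtain a substitute for either
property from a Frobenius splitting.

\begin{thebibliography}{AKMW02}

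\bibitem[AKMW02]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk,
\emph{Torification and factorization of birational maps},
J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[Bau25]{Bau}
J.~Baudin,
\emph{A Grauert--Riemenschneider vanishing theorem for Witt canonical sheaves},
arXiv:2506.14647.

\bibitem[BKR25]{BKR}
J.~Baudin, T.~Kawakami and L.~R\"osler,
\emph{On Grauert--Riemenschneider vanishing for Cohen--Macaulay schemes of klt type},
preprint, 2025.

\bibitem[BK20]{BK}
F.~Bernasconi and J.~Koll\'ar,
\emph{Vanishing theorems for threefolds in characteristic $p>5$},
arXiv:2012.08343.

\bibitem[BL03]{BL}
L.~Borisov and A.~Libgober,
\emph{Elliptic genera of singular varieties},
Duke Math. J. \textbf{116} (2003).

\bibitem[CR11]{CR11}
A.~Chatzistamatiou and K.~R\"ulling,
\emph{Higher direct images of the structure sheaf in positive characteristic},
Algebra Number Theory \textbf{5} (2011).

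\bibitem[CR15]{CR15}
A.~Chatzistamatiou and K.~R\"ulling,
\emph{Vanishing of the higher direct images of the structure sheaf},
Compos. Math. \textbf{151} (2015).

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck,
\emph{Toric varieties},
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[DEL00]{DEL}
J.-P.~Demailly, L.~Ein and R.~Lazarsfeld,
\emph{A subadditivity property of multiplier ideals},
Michigan Math. J. \textbf{48} (2000).

\bibitem[GZZ22]{GZZ}
Y.~Gu, L.~Zhang and Y.~Zhang,
\emph{Counterexamples to Fujita's conjecture on surfaces in positive characteristic},
Adv. Math. \textbf{400} (2022).

\bibitem[HK15]{HK}
C.~Hacon and S.~Kov\'acs,
\emph{Generic vanishing fails for singular varieties and in characteristic $p>0$},
in Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

\bibitem[Har66]{Har}
R.~Hartshorne,
\emph{Residues and duality},
Lecture Notes in Mathematics 20, Springer, 1966.

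\bibitem[Kaw26]{Kaw}
T.~Kawakami,
\emph{Local vanishing for $F$-pure threefolds},
arXiv:2604.14760.

\bibitem[KeMi23]{KeMi}
S.~Kelly and H.~Miyazaki,
\emph{Hodge cohomology with a ramification filtration, I},
Math. Z. \textbf{305} (2023).

\bibitem[Koi24]{Koi}
J.~Koizumi,
\emph{Blow-up invariance of cohomology theories with modulus},
Adv. Math. (2024).

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[Ray78]{Ray}
M.~Raynaud,
\emph{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$},
in C.~P.~Ramanujam: a tribute, Springer, 1978.

\bibitem[Sch14]{Sch}
K.~Schwede,
\emph{A canonical linear system associated to adjoint divisors in characteristic
$p>0$},
J. Reine Angew. Math. \textbf{696} (2014).

\end{thebibliography}

\end{document}
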